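\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\title{Output Statistics of Random Binning via Planting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the \emph{output statistics of random binning} (OSRB) theorem of Yassaee, Aref and Gohari, for any number of sources on countable alphabets. The proof follows one bin and its \emph{deficit}, the fraction of its fair share of probability that it fails to receive. The mean deficit is the expected total variation distance. The mean square deficit is exactly the average amount by which the deficit drops when one sample of the sources is planted in the bin, and a union bound shows that this drop is small. No typical set, smoothing, covariance calculation or auxiliary divergence is needed.
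\end{abstract}

\noindent\textbf{Index terms---} Random binning, total variation, randomness extraction, size-bias coupling.

\section{Introduction}
Random binning has two basic uses in network information theory. At high rates, the bin indices of correlated sources determine the sources. At low rates, they are nearly uniform and nearly independent of each other and of an unbinned source. The second fact is the OSRB theorem \cite[Theorem 1]{osrb}, on which Yassaee, Aref and Gohari built their framework for achievability proofs.

In this paper, we prove the theorem by asking what happens to a bin when one more source sequence is forced into it. The rate constraints ensure that the bin gains almost nothing. An exact identity then shows that it was almost full already.

\subsection{Particular features of the proof}
\begin{itemize}
\item It looks only at underfilled bins. The deficit lies in $[0,1]$, so atypical sequences need no separate treatment.
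\item It consists of one identity, one union bound and the inequality $(\E d)^2\le\E d^2$, followed by the law of large numbers. There is no parameter to choose.
\item It treats all the sources together, without induction or time sharing.
\end{itemize}

\subsection{Advantages over the known proofs}
We know of three earlier routes to the theorem.
\begin{itemize}
\item \emph{Second moment.} The proof in \cite{nosrb} splits the induced pmf into a typical and an atypical part, bounds the two separately, and computes the covariances of pairs of typical sequences. The distributed versions \cite{wull,chou-yener} of the leftover hash lemma \cite{ill} make a similar calculation, and need a smoothing step to reach Shannon entropies \cite{chou}. Here the source is never split or modified.
\item \emph{Another divergence.} The proof in \cite[Appendix A]{osrb} bounds the expected fidelity $F$ through a conditional Jensen inequality. It returns to total variation through the bound $\sqrt{1-F^2}$ and Jensen's inequality again. One can use relative entropy instead, as in \cite{hayashi} for one source; this needs Pinsker's inequality and control of an unbounded logarithm. Here no comparison theorem between distances is used.
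\item \emph{Telescoping.} The method of \cite{colomer,cgb}, designed for quantum systems, writes the error for $T$ sources as $2^T-1$ centered terms. Each needs a second-moment estimate, followed by smoothing or a R\'enyi-entropy argument. Here the error is not decomposed.
\end{itemize}
Our argument has one cost. It uses the mutual independence of all bin labels, which the OSRB theorem assumes. The leftover hash lemma also covers two-universal hashing, and we make no claim about that setting.

\subsection{Related previous works}
The closest proof is that of \cite{osrb}. It already reduces to one bin by symmetry, conditions on a sequence lying in that bin, and arrives at the sum $\delta$ in \eqref{eq:delta}. We depart from it by constructing the conditioned bin as a superset of the unconditioned one and subtracting their deficits. Our union bound over subsets of sources is the one familiar from Slepian--Wolf coding \cite{cover}.

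Planting is not new. It is the size-bias coupling of Stein's method \cite[Lemma 2.1]{gr}; see \cite{agk} and \cite[Section 4.3.1]{ross}. The use of such monotone comparisons for lower tails appears in \cite{janson,gg}, and our identity \eqref{eq:key} is a one-sided form of the standard size-bias formula for a variance. The one-sided expression for total variation is also standard; see, e.g., \cite{bct}. Our contribution is to combine these into a proof of the OSRB theorem, which to our knowledge has not been done. We do not aim at sharper bounds; for one source, bounds that are tight up to a constant factor are given in \cite{rc}.

\subsection{Organization}
Section \ref{s:mot} explains the idea for one source. Section \ref{s:osrb} states the theorem, and Section \ref{s:proof} contains the whole proof. Section \ref{s:rev}, which the proof does not need, recovers the one-shot bounds of \cite{osrb,nosrb} from the same construction.

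\subsection{Notations}
We write $[1:T]=\{1,\dots,T\}$, $x_\cS=(x_t:t\in\cS)$, $x=x_{[1:T]}$ and $a^+=\max\{a,0\}$. For a set $C$, we put $p(C)=\sum_{x\in C}p(x)$. Logarithms are in base two. As in \cite{osrb}, a capital $P$ is a pmf that depends on the binning, and $p^U$ is a uniform pmf. Since two pmfs have the same total mass,
\[
\tv{p-q}:=\frac12\sum_u|p(u)-q(u)|=\sum_u\big(q(u)-p(u)\big)^+ .
\]

\section{Motivation}\label{s:mot}
Throw the symbols of one source $X\sim p$ into $M$ bins at random, and let $A$ be the first bin. We want its load $Mp(A)$ to be close to $1$. The variance of the load is $(M-1)\sum_xp(x)^2$. A few heavy symbols can make this very large even if their total probability is negligible, which is why second-moment proofs remove them first.

However, heavy symbols inflate the variance by \emph{overfilling} bins, and the total variation distance can be read from the \emph{underfilled} bins alone. So consider the deficit $(1-Mp(A))^+$. Adding a symbol $x$ to the bin lowers it by at most $\min\{1,Mp(x)\}$. The cap at $1$ comes from the fact that a bin cannot be less than empty, and it does the job of the typical set.

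\section{Output statistics of random binning}\label{s:osrb}
Let $(X_1,\dots,X_T,Z)$ have pmf $p$ on a product of countable alphabets, and let $(X_1^n,\dots,X_T^n,Z^n)$ consist of $n$ i.i.d.\ copies. Fix rates $R_t\ge0$, and let $M_t$ be $2^{nR_t}$ rounded up or down to an integer. Every sequence $x_t^n\in\cX_t^n$ receives a uniform label $\cB_t(x_t^n)\in[1:M_t]$. All labels are mutually independent and independent of the sources. Given the labels, $Z^n$ and the bin indices $b=(b_1,\dots,b_T)$ have the pmf
\[
P(z^n,b)=\sum_{x_1^n,\dots,x_T^n}p(x_1^n,\dots,x_T^n,z^n)\prod_{t=1}^T\mathbf 1\{\cB_t(x_t^n)=b_t\}.
\]

\begin{theorem}[OSRB {\cite[Theorem 1]{osrb}}]\label{thm:osrb}
Suppose that $\sum_{t\in\cS}R_t<H(X_\cS|Z)$ for every nonempty $\cS\subseteq[1:T]$, where the entropies may be infinite. Then
\[
\lim_{n\to\infty}\E\tv{P(z^n,b)-p(z^n)p^U(b)}=0.
\]
\end{theorem}

We obtain it from a bound for a single copy of the sources, with arbitrary positive integers $M_1,\dots,M_T$. Put $M_\cS=\prod_{t\in\cS}M_t$ and $M=M_{[1:T]}$. Discard the values $z$ with $p(z)=0$, and define
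\begin{equation}\label{eq:delta}
\delta(x,z)=\sum_{\emptyset\ne\cS\subseteq[1:T]}M_\cS\,p(x_\cS|z).
\end{equation}

\begin{theorem}[One-shot form]\label{thm:one}
For any $p$ and any $M_1,\dots,M_T$,
\[
\E\tv{P(z,b)-p(z)p^U(b)}\le\sqrt{\E\min\{1,\delta(X,Z)\}}.
\]
\end{theorem}

\section{Proof through planting}\label{s:proof}
\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $A_t=\cB_t^{-1}(1)$. The bin with index $(1,\dots,1)$, and the same bin after \emph{planting} a tuple $x$, are
\[
A=\prod_{t=1}^TA_t,\qquad A^x=\prod_{t=1}^T\big(A_t\cup\{x_t\}\big).
\]
The \emph{deficit} of a set $C$ of tuples is $d_z(C)=\big(1-Mp(C|z)\big)^+\in[0,1]$.

\medskip
\emph{Part (1) of the proof: Reducing to one bin.}
The distance equals $\sum_zp(z)\frac1M\sum_b(1-MP(b|z))^+$. Every bin has the same law as $A$, so the expected distance is $\E\,d_Z(A)$, which is at most $\sqrt{\E[d_Z(A)^2]}$. It therefore suffices to show, for each $z$, that
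\begin{equation}\label{eq:goal}
\E\big[d_z(A)^2\big]\le\sum_xp(x|z)\min\{1,\delta(x,z)\}.
\end{equation}
Fix $z$ and drop it from the notation.

\medskip
\emph{Part (2) of the proof: Conditioning is planting.}
The event $x\in A$ has probability $1/M$. Conditioning on it sets the $T$ labels $\cB_t(x_t)$ to $1$ and leaves the joint law of all other labels unchanged. So, given $x\in A$, the set $A$ has the law of $A^x$. Expanding $p(A)=\sum_xp(x)\mathbf 1\{x\in A\}$ gives
\begin{equation}\label{eq:plant}
\E\big[Mp(A)\,d(A)\big]=\sum_xp(x)\,\E\big[d(A)\,\big|\,x\in A\big]=\sum_xp(x)\,\E\,d(A^x).
\end{equation}
Since $d(A)^2=(1-Mp(A))\,d(A)$, we get
\begin{equation}\label{eq:key}
\boxed{\ \E\big[d(A)^2\big]=\sum_xp(x)\,\E\big[d(A)-d(A^x)\big].\ }
\end{equation}

\medskip
\emph{Part (3) of the proof: Planting adds little.}
The drop $d(A)-d(A^x)$ is at most $1$, and it is also at most the added load $Mp(A^x\setminus A)$. If $y\in A^x\setminus A$, then $\cS=\{t:y_t\notin A_t\}$ is nonempty and $y_\cS=x_\cS$. By the union bound over $\cS$,
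\begin{equation}\label{eq:union}
\E\big[Mp(A^x\setminus A)\big]
\le M\sum_{\cS\ne\emptyset}\ \sum_{y:\,y_\cS=x_\cS}p(y)\,
\underbrace{\Pr\{y_t\in A_t\text{ for all }t\notin\cS\}}_{=\,M_\cS/M}
=\delta(x).
\end{equation}
Hence $\E[d(A)-d(A^x)]\le\min\{1,\delta(x)\}$, and \eqref{eq:key} yields \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osrb}]
Apply Theorem \ref{thm:one} to $(X_1^n,\dots,X_T^n,Z^n)$. The quantity $-\log p(X_\cS^n|Z^n)$ is a sum of $n$ nonnegative i.i.d.\ terms with mean $H(X_\cS|Z)$. The law of large numbers, which for nonnegative terms allows an infinite mean, gives
\[
\frac1n\log\big(M_\cS\,p(X_\cS^n|Z^n)\big)\longrightarrow\sum_{t\in\cS}R_t-H(X_\cS|Z)<0
\]
in probability for each nonempty $\cS$. Thus $\delta\to0$ in probability, and so $\E\min\{1,\delta\}\to0$.
\end{proof}

\begin{remark}
Memorylessness was used only to get $\delta\to0$ in probability. For general sources, this holds whenever each $\sum_{t\in\cS}R_t$ is smaller than the spectral inf-entropy
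\[
\underline H(X_\cS|Z)=\sup\Big\{a:\ \Pr\big\{-\tfrac1n\log p(X_\cS^n|Z^n)<a\big\}\to0\Big\}.
\]
So the extension to general sources noted in \cite{osrb} is also proved.
\end{remark}

\section{Earlier one-shot bounds: Revisited}\label{s:rev}
The one-shot bounds of \cite{osrb,nosrb} follow on replacing the deficit by other functions of the load. Fix $z$ as above, draw $X\sim p(\cdot|z)$ independently of the binning, and put $L=Mp(A)$ and $L^*=Mp(A^X)$. The calculations \eqref{eq:plant} and \eqref{eq:union} show that, for every bounded or nonnegative measurable $f$,
\begin{equation}\label{eq:sb}
\E[Lf(L)]=\E f(L^*),\qquad L\le L^*,\qquad \E[L^*-L\,|\,X]\le\delta(X).
\end{equation}
Also $\E[L\,|\,X]=1$, and $L^*>0$ almost surely.

\medskip
\emph{Fidelity bound.} Take $f(l)=l^{-1/2}$, with $f(0)=0$. By \eqref{eq:sb} and Jensen's inequality given $X$, we have $\E\sqrt L=\E(L^*)^{-1/2}\ge\E(1+\delta(X))^{-1/2}$. Averaging over $z$ gives
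\[
\E\sum_{z,b}\sqrt{P(z,b)\,p(z)p^U(b)}\ \ge\ \E\frac1{\sqrt{1+\delta(X,Z)}}.
\]
This is the one-shot theorem of \cite[Appendix A]{osrb}, and the derivation is theirs in the present notation.

\medskip
\emph{Threshold bound.} For $\lambda>0$, let $f(l)$ be $\lambda(l-1)$ clipped to $[-\frac12,\frac12]$. With $u=|l-1|$, we have $(l-1)f(l)=\min\{\frac u2,\lambda u^2\}\ge\frac u2-\frac1{16\lambda}$. So \eqref{eq:sb} gives
\[
\tfrac12\E|L-1|\le\frac1{16\lambda}+\E\big[f(L^*)-f(L)\big]\le\frac1{16\lambda}+\E\min\{1,\lambda\delta(X)\}.
\]
For $\theta>0$ and $\lambda=1/(4\sqrt\theta)$, the right side is at most $\Pr\{\delta(X)>\theta\}+\frac12\sqrt\theta$. This bound on $\frac12\E|L-1|$ holds trivially for $\theta=0$ as well. Now take any pmf $q(z)$ and any $\gamma>0$, and set $\theta=2^{T-\gamma}q(z)/p(z)$. Averaging over $z$ and using $\sum_z\sqrt{p(z)q(z)}\le1$, we obtain
\[
\E\tv{P(z,b)-p(z)p^U(b)}\le\Pr\big\{M_\cS\,p(X_\cS,Z)\ge2^{-\gamma}q(Z)\text{ for some }\cS\ne\emptyset\big\}+2^{\frac{T-\gamma}2-1}.
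\]
This is \cite[Theorem 1]{nosrb}, with the same constant.

\end{document}
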